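\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Trop}{\mathbb T}
\newcommand{\Mat}{\mathcal M}
\newcommand{\Mon}{\mathcal G}
\newcommand{\lcmn}{{\overline n}}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hF}{\widehat F}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\sid}[2]{\langle #1,#2\rangle}
\newcommand{\quoted}[2]{\par\vskip 1mm\noindent\textbf{#1. }\emph{#2}\par\vskip 1mm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lcm}{lcm}
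\DeclareMathOperator{\digr}{G}
\newcommand{\frk}{\operatorname{rk}_{\operatorname{fc}}}

\title[Identities of tropical matrices through monomial matrices]
{Semigroup identities of tropical matrices\\[2mm] through monomial matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Izhakian and Merlet
that $n\times n$ tropical matrices satisfy a nontrivial semigroup identity,
with the improved length $e^{n^2/2+o(n^2)}$. The key fact is that, in the
middle of a large power of full factor rank, matrices can be replaced by
monomial matrices.
\end{abstract}

\maketitle

\section*{Introduction}

The tropical semiring is the set $\Trop:=\mathbb R\cup\{-\infty\}$, with maximum
as its addition and the ordinary sum as its multiplication. The $n\times n$
matrices over $\Trop$ form a monoid $\Mat_n$ under the product
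\[
 (AB)_{i,j}=\max_h\,(A_{i,h}+B_{h,j}).
\]
An entry of a product is the weight of a heaviest walk in a digraph. Hence the
two sides of a semigroup identity of $\Mat_n$ are words which no max-plus
automaton with $n$ states can tell apart.

Identities were found for $\Mat_2$ by Izhakian and Margolis \cite{IzMr}, for
triangular matrices by Izhakian \cite{trID} and Okni\'nski \cite{Ok}, and for
$\Mat_3$ by Shitov \cite{Sh}. Semigroups of nonsingular matrices are treated in
\cite{Sh,mxID}. Izhakian and Merlet \cite[Theorem~3.7]{IM} settled the general
case, with an identity of length $e^{Cn^2+o(n^2)}$ for some $C\le 1/2+\ln 2$.
We give a simpler proof of their theorem, which moreover yields $C=1/2$.

\quoted{Theorem \ref{thm:main}}{For every $n\ge1$, the monoid $\Mat_n$ satisfies
a nontrivial semigroup identity, whose length is $e^{n^2/2+o(n^2)}$.}

The proof in \cite{IM}, the only earlier one known to us, is an induction on $n$.
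By an observation of Shitov, products of factor rank less than $n$ obey an
identity derived from one of $\Mat_{n-1}$, so the difficulty lies in full factor
rank. This case is handled there in three stages. The factor rank of a large
power is bounded by the tropical rank of the matrix, using the weak CSR expansion
and the cycle removal thresholds of \cite{MNS}. Multiplicativity of the permanent
then reduces nonsingular products to triangular matrices. Finally, the identities
of \cite{trID,Ok} are invoked. (A direct substitute for the first stage
\cite[Proposition~2.6]{IM} gives longer identities and still requires the other
two stages.)

We keep the induction, and replace the three stages by one statement. Let $\hA$
be the monomial matrix that retains only the entries of $A$ along one permutation
of maximal weight.

\quoted{Proposition \ref{pr:middle}}{Let $A,B\in\Mat_n$ be real, let $z$ be a
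word, and put $Z=z(A,B)$, $\hZ=z(\hA,\hB)$ and $t=2n^2$. If $Z^{2t}$ has factor
rank $n$, then $Z^tZ^sZ^t=Z^t\hZ^sZ^t$ for all $s\ge1$.}

\noindent
Monomial matrices satisfy the evident identity
$a^{\lcmn}b^{\lcmn}=b^{\lcmn}a^{\lcmn}$, where $\lcmn=\lcm(1,\dots,n)$, and the
case of full factor rank becomes the one-line computation \eqref{eq:oneline}.
Tropical rank, CSR expansions and triangular matrices play no role. In
particular, the rank inequality of \cite{IM} is neither used nor reproved. The
only outside result we need is the Prime Number Theorem, and it serves only to
estimate the length.

Several ingredients come from earlier work. The division into cases by rank,
Lemma~\ref{l:Shitov}, and the pair of words $a^{\lcmn}b^{\lcmn}$,
$b^{\lcmn}a^{\lcmn}$ (with exponent $n!$) are Shitov's \cite{Sh}. The idea of
lowering the factor rank by passing to a large power, in which optimal walks can
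avoid one node at a fixed time, is due to Izhakian and Merlet
\cite[Proposition~2.6]{IM}. Lemma~\ref{l:walk} is a cycle exchange of a standard
kind, cf.\ \cite{Na,HA,MNS} and \cite[Lemma~2.5]{IM}.
Proposition~\ref{pr:middle} is related to the known fact that maximal
permutations compose in nonsingular products, see \cite[Proposition~3.4]{Me} and
\cite[Theorem~2]{Sh}, but does not rely on it.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:powers} proves
Proposition~\ref{pr:middle}, and Section~\ref{sec:identities} constructs the
identities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semigroup identities}
A \textbf{word} is an element $w$ of the free semigroup $\{a,b\}^+$. Its length is
$\ell(w)$, and $\#_a(w)$, $\#_b(w)$ count its letters $a$ and $b$. For elements
$A,B$ of a semigroup $\mathcal S$, possibly words themselves, $w(A,B)$ is the
value of $w$ under $a\mapsto A$, $b\mapsto B$. We write
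$\sid uv\in\Id(\mathcal S)$, and say that $\mathcal S$ satisfies the (nontrivial)
\textbf{identity} $\sid uv$, if $u$ and $v$ are different words and
$u(A,B)=v(A,B)$ for all $A,B\in\mathcal S$. All our identities have
$\ell(u)=\ell(v)$, and this number is their \textbf{length}.

\subsection{Tropical matrices}
Products and powers of matrices are tropical, while arithmetic on their entries
is written in the ordinary way. Matrices are compared entrywise, and products
respect this order.

The \textbf{factor rank} $\frk(A)$ of $A\in\Mat_n$ is the least $k$ such that
$A=CD$, with $C$ of size $n\times k$ and $D$ of size $k\times n$. Clearly
$\frk(A)\le n$, and the factor rank of a product is at most that of each factor.
Padding with $-\infty$ shows that $\frk(A)<n$ exactly when $A$ has such a
factorization with $k=n-1$.

A matrix is \textbf{real} if all its entries are finite.

\begin{remark}\label{rem:real}
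An identity that holds for all real $A,B\in\Mat_n$ holds in $\Mat_n$. Indeed, an
entry of $w(A,B)$ is a maximum of finitely many sums of entries of $A$ and $B$,
so we may replace $-\infty$ by $-K$ and let $K\to\infty$.
\end{remark}

The \textbf{permanent} of $A$ is $\per(A)=\max_\pi\sum_iA_{i,\pi(i)}$, where $\pi$
runs over the permutations of $\{1,\dots,n\}$. A matrix is \textbf{monomial} if
it has exactly one finite entry in each row and in each column. The monomial
matrices form a group $\Mon_n\subset\Mat_n$. On this group the permanent is just
the sum of the finite entries, so $\per(MM')=\per(M)+\per(M')$ for
$M,M'\in\Mon_n$. Put $\lcmn=\lcm(1,\dots,n)$. Since $M^{\lcmn}$ is diagonal for
$M\in\Mon_n$, and diagonal matrices commute,
\begin{equation}\label{eq:monomial}
 \sid{a^{\lcmn}b^{\lcmn}}{b^{\lcmn}a^{\lcmn}}\in\Id(\Mon_n).
\end{equation}

\begin{definition}\label{def:hat}
Let $A,B\in\Mat_n$ be real. Fix any permutation $\pi$ attaining $\per(A)$, and
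let $\hA\in\Mon_n$ agree with $A$ at the positions $(i,\pi(i))$. Define $\hB$
from $B$ in the same way. For a product $Z=z(A,B)$ given by a word $z$, put
$\hZ=z(\hA,\hB)$.
\end{definition}

Note that $\hZ$ is defined from the word $z$, not from the entries of $Z$. We have
\begin{equation}\label{eq:hat}
 \hZ\le Z,\qquad \per(\hZ)=\#_a(z)\per(A)+\#_b(z)\per(B).
\end{equation}

\subsection{Digraphs and walks}
The digraph $\digr(Z)$ of a matrix $Z\in\Mat_n$ has nodes $1,\dots,n$, and an arc
of weight $Z_{i,j}$ from $i$ to $j$ for each finite entry. The \textbf{length}
$\ell(\gamma)$ of a walk $\gamma$ is its number of arcs, and its \textbf{weight}
is the sum of their weights. By a \textbf{cycle} we always mean a simple cycle,
possibly a loop, so its length is at most $n$. Its \textbf{mean} is its weight
divided by its length. The arcs of any closed walk can be partitioned into
cycles. The digraph of a monomial matrix has exactly one cycle through each node.

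The labeled digraph $\digr(A,B)$ consists of the arcs of $\digr(A)$, labeled $a$,
and those of $\digr(B)$, labeled $b$. The entry $w(A,B)_{i,j}$ is the largest
weight of a walk on $\digr(A,B)$ from $i$ to $j$ labeled $w$. Likewise,
$(Z^k)_{i,j}$ is the largest weight of a walk on $\digr(Z)$ from $i$ to $j$ of
length $k$. In both cases the walks attaining the maximum are called
\textbf{optimal}. Every segment of an optimal walk is optimal.

\section{Large powers of full factor rank}\label{sec:powers}

Throughout this section $n\ge2$ and $t=2n^2$, the matrices $A,B\in\Mat_n$ are
real, $z$ is a word, $Z=z(A,B)$, and $\hZ=z(\hA,\hB)$.

\subsection{Optimal walks}

\begin{lemma}\label{l:walk}
Let $\gamma$ be an optimal walk on $\digr(Z)$, and let $\theta$ have maximal mean
among the cycles that share a node with $\gamma$. Then there is an optimal walk,
with the same ends and length as $\gamma$, of the form
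\[
 \alpha\circ\theta^k\circ\beta,
 \qquad\text{where } k\ge0 \text{ and } \ell(\alpha),\ell(\beta)<n^2.
\]
\end{lemma}

\begin{proof}
Start $\theta$ at a node of $\gamma$, and put $p=\ell(\theta)\le n$. Consider the
optimal walks $\alpha\circ\theta^k\circ\beta$, with the ends and length of
$\gamma$, in which $\alpha$ and $\beta$ visit only nodes of $\gamma$. The walk
$\gamma$ is one of them, with $k=0$. Choose one with $k$ maximal.

If $\ell(\alpha)\ge n^2$, then $\alpha$ is at the same node at two of the times
$0,p,\dots,np$. The closed segment between them has length $mp$ with $m\ge1$. It
splits into cycles that share nodes with $\gamma$, so it weighs no more than
$\theta^m$. Deleting it and raising $k$ to $k+m$ contradicts the maximality of
$k$. The same argument applies to~$\beta$.
\end{proof}

\subsection{Passage to monomial matrices}
For a node $c$, let $\mu_c$ be the largest mean of a cycle of $\digr(Z)$ through
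$c$, and let $\hmu_c$ be the mean of the cycle of $\digr(\hZ)$ through $c$. To
compare them, we show that full factor rank produces $n$ periodic walks which
never collide.

\begin{lemma}\label{l:means}
If $\frk(Z^{2t})=n$, then $\mu_c=\hmu_c$ for every node $c$.
\end{lemma}

\begin{proof}
\emph{Step 1: a periodic walk through each node.}
Fix a node $c$. There are nodes $i,j$ such that
\begin{equation}\label{eq:forced}
 (Z^t)_{i,h}+(Z^t)_{h,j}<(Z^{2t})_{i,j}\qquad\text{for all } h\ne c.
\end{equation}
Otherwise we could delete column $c$ of the first factor and row $c$ of the
second in $Z^{2t}=Z^tZ^t$, and get $\frk(Z^{2t})<n$.

Let walks of length $2t$ run from time $-t$ to time $t$. By \eqref{eq:forced},
every optimal such walk from $i$ to $j$ is at $c$ at time $0$. Apply
Lemma~\ref{l:walk} to one of them. We obtain an optimal walk $\gamma_c$ from $i$
to $j$ which, throughout the time interval $[-n^2,n^2]$, goes around a cycle
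$\theta_c$ of mean at least $\mu_c$. Extend this part of $\gamma_c$ periodically,
in both directions, to a walk $\delta_c$ that goes around $\theta_c$ at all
times. Both $\gamma_c$ and $\delta_c$ are at $c$ at time $0$.

For each arc of $\digr(Z)$, fix a walk on $\digr(A,B)$ labeled $z$ with the same
ends and weight. Substituting these for the arcs, we regard all the $\gamma_c$
and $\delta_c$ as walks on $\digr(A,B)$, in which each letter takes time
$1/\ell(z)$. They all read the same letter at the same time. The walk $\gamma_c$
is still optimal, and $\delta_c$ still has period $\ell(\theta_c)$.

\smallskip\noindent
\emph{Step 2: these walks never collide.}
Suppose that $\delta_c$ and $\delta_d$ are at the same node at some time. They
have the common period $p=\ell(\theta_c)\ell(\theta_d)\le n^2$, so they also meet
at times $\tau$ and $\tau+p$ with $-p\le\tau<0$. Their segments on
$[\tau,\tau+p]\subset[-n^2,n^2]$ have the same ends and the same label. Being
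segments of $\gamma_c$ and $\gamma_d$, both are optimal, so they have the same
weight. Replacing the first by the second inside $\gamma_c$ gives an optimal walk
labeled $z^{2t}$, with the ends of $\gamma_c$, which is at $d$ at time $0$. By
\eqref{eq:forced}, $d=c$.

\smallskip\noindent
\emph{Step 3: summing the weights.}
By Step 2, the walks $\delta_1,\dots,\delta_n$ occupy all $n$ nodes before and
after each letter. The arcs along which they read this letter therefore form a
permutation. Their total weight is at most $\per(A)$ if the letter is $a$, and at
most $\per(B)$ if it is $b$. During the time interval $[0,\lcmn]$, the walk
$\delta_c$ reads $z^{\lcmn}$ and makes a whole number of turns around $\theta_c$,
so it collects weight at least $\lcmn\mu_c$. Dividing by $\lcmn$ and using
\eqref{eq:hat}, we get
\[
 \sum_c\mu_c\le\#_a(z)\per(A)+\#_b(z)\per(B)=\per(\hZ)=\sum_c\hmu_c .
\]
But $\hmu_c\le\mu_c$ for each $c$, because $\hZ\le Z$. Hence $\hmu_c=\mu_c$ for
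each $c$.
\end{proof}

\begin{proposition}\label{pr:middle}
If $\frk(Z^{2t})=n$, then $Z^tZ^sZ^t=Z^t\hZ^sZ^t$ for all $s\ge1$.
\end{proposition}

\begin{proof}
The inequality $\ge$ follows from $Z\ge\hZ$. For the converse, let $\gamma$ be an
optimal walk on $\digr(Z)$ from $i$ to $j$ of length $2t+s$. Choose a node $c$ of
$\gamma$ with $\mu_c$ maximal, and let $\theta$ be the cycle of $\digr(\hZ)$
through $c$. The mean of $\theta$ in $\digr(Z)$ lies between $\hmu_c$ and
$\mu_c$, so it equals both, by Lemma~\ref{l:means}.

As this mean equals $\hmu_c$ and $\hZ\le Z$, each arc of $\theta$ has the same
weight in $Z$ as in $\hZ$. As it equals $\mu_c$, Lemma~\ref{l:walk} applies to
$\gamma$ and $\theta$, and gives an optimal walk from $i$ to $j$ of length $2t+s$
whose middle $s$ arcs lie on $\theta$. Therefore
$(Z^{2t+s})_{i,j}\le(Z^t\hZ^sZ^t)_{i,j}$.
\end{proof}

\section{Semigroup identities of tropical matrices}\label{sec:identities}

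Smaller factor rank is covered by Shitov's observation \cite[Lemma~7]{Sh}; see
also \cite[Lemma~3.1]{IM}.

\begin{lemma}\label{l:Shitov}
Let $X=CX'$ and $Y=CY'$, where $C$ has size $n\times(n-1)$ and $X',Y'$ have size
$(n-1)\times n$. If $\sid uv\in\Id(\Mat_{n-1})$, then $u(X,Y)X=v(X,Y)X$.
\end{lemma}

\begin{proof}
Regrouping the factors gives $w(X,Y)X=C\,w(X'C,Y'C)\,X'$ for every word $w$, and
$X'C,Y'C\in\Mat_{n-1}$.
\end{proof}

An identity of $\Mat_{n-1}$ and an identity of the group $\Mon_n$ now combine into
an identity of $\Mat_n$.

\begin{theorem}\label{thm:induction}
Let $n\ge2$ and $t=2n^2$. Let $\sid uv\in\Id(\Mat_{n-1})$ and
$\sid qr\in\Id(\Mon_n)$, with $\ell(u)=\ell(v)$ and $\ell(q)=\ell(r)$. Put
\[
 f=q^t\,r\,q^t,\qquad x=f^{2t}\,f\,f^t,\qquad y=f^{2t}\,q^{2t+1}f^t .
\]
Then $\sid{u(x,y)\,x}{v(x,y)\,x}\in\Id(\Mat_n)$, and both sides have length
\[
 (\ell(u)+1)(2t+1)(3t+1)\,\ell(q).
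\]
\end{theorem}

\begin{proof}
The words $x$ and $y$ have the same length $(2t+1)(3t+1)\ell(q)$, and they differ
because $q\ne r$. So the substitution $a\mapsto x$, $b\mapsto y$ is injective, and
the two sides are different words of the stated length.

By Remark~\ref{rem:real}, it suffices to evaluate them at real $A,B\in\Mat_n$.
Let $Q,F,X,Y$ be the values of $q,f,x,y$ at $(A,B)$. We must show that
\begin{equation}\label{eq:goal}
 u(X,Y)X=v(X,Y)X .
\end{equation}

\smallskip\noindent
\textbf{Case I:} $\frk(F^{2t})<n$. Both $X$ and $Y$ have the left factor
$F^{2t}=CD$, with $C$ of size $n\times(n-1)$. Lemma~\ref{l:Shitov} gives
\eqref{eq:goal}.

\smallskip\noindent
\textbf{Case II:} $\frk(F^{2t})=n$. Then also $\frk(Q^{2t})=n$, since $q^{2t}$ is
a factor of $f^2$. Thus Proposition~\ref{pr:middle} applies to both $z=f$ and
$z=q$. Moreover $\hF=\hQ^{2t+1}$, because $r(\hA,\hB)=q(\hA,\hB)$. Hence
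\begin{equation}\label{eq:oneline}
 F^t\,F\,F^t=F^t\,\hF\,F^t=F^t\,\hQ^{2t+1}F^t=F^t\,Q^{2t+1}F^t,
\end{equation}
where the last equality holds because $f^t$ begins and ends with $q^t$.
Multiplying on the left by $F^t$ gives $X=Y$, and \eqref{eq:goal} follows from
$\ell(u)=\ell(v)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge1$, the monoid $\Mat_n$ satisfies a nontrivial semigroup identity,
whose length is $e^{n^2/2+o(n^2)}$.
\end{theorem}

\begin{proof}
Start from $\sid{ab}{ba}\in\Id(\Mat_1)$, and apply Theorem~\ref{thm:induction}
repeatedly, taking for $\sid qr$ the identity \eqref{eq:monomial}. The resulting
lengths satisfy $L_1=2$ and
\[
 L_n=2\lcmn\,(4n^2+1)(6n^2+1)(L_{n-1}+1).
\]
The Prime Number Theorem, in the form $\ln\lcm(1,\dots,k)=k+o(k)$
\cite[Ch.~XXII]{HW}, gives
\[
 \ln L_n=\sum_{k=2}^n\ln\lcm(1,\dots,k)+O(n\ln n)=\frac{n^2}{2}+o(n^2).\qedhere
\]
\end{proof}

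\begin{remark}
In \cite[Remark~3.8]{IM}, $C=1/2$ is noted as a lower limit for the method used
there. In the present construction, everything except the identities of the
groups $\Mon_k$ contributes only a factor $e^{O(n\ln n)}$. Any shorter semigroup
identities for these groups would carry over to $\Mat_n$ through
Theorem~\ref{thm:induction}.
\end{remark}

Identities pass to subsemigroups, so we also recover \cite[Corollary~3.9]{IM}.

\begin{corollary}
A semigroup that embeds in $\Mat_n$ for some $n$ satisfies a nontrivial identity.
\end{corollary}

\begin{example}
For $n=3$ we have $t=18$, $q=a^6b^6$, $f=q^{18}\,b^6a^6\,q^{18}$, $x=f^{55}$ and
$y=f^{36}q^{37}f^{18}$. An identity of $\Mat_2$ of length $17$ \cite{DJ} then
yields an identity of $\Mat_3$ of length $18\cdot37\cdot55\cdot12=439{,}560$.
This is longer than the identities of \cite[Example~3.10]{IM}. The exponent $t$
was chosen to keep the proof short, and the gain in length is asymptotic.
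\end{example}

\end{document}
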